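# An elementary proof of energy-critical well-posedness for the quintic NLS on $\mathbb T^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Herr–Tataru–Tzvetkov theorem: the quintic Schrödinger equation on $\mathbb T^3$ is locally well posed in $H^s$ for all $s\ge1$, and globally well posed for data small in $H^1$. No Strichartz estimate is quoted. The only dispersive input is a bound for the density $|e^{it\Delta}f|^2$, which we prove by counting the solutions of one linear congruence. The proof uses neither the circle method, nor decoupling, nor $U^2$–$V^2$ duality.

## 1. Introduction

### 1.1. The theorem

Give $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ its probability measure, write $\|\cdot\|_p$ for the $L^p(\mathbb T^3)$ norm, and put $S(t)=e^{it\Delta}$. For $\mu=\pm1$ consider
$$
i\partial_tu+\Delta u=\mu|u|^4u,\qquad u(0)=\phi. \tag{1}
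$$
The mass and energy are $\mathcal M(u)=\frac12\|u\|_2^2$ and $\mathcal E(u)=\frac12\|\nabla u\|_2^2+\frac\mu6\|u\|_6^6$.

We recall the spaces that appear in the statement. All time intervals are bounded and of the form $I=[a,b)$. A *step function* with values in a Hilbert space is a sum $\sum_j\mathbf 1_{J_j}c_j$ over a finite partition of $I$ into such intervals. Its *$p$-cost* is $(\sum_j\|c_j\|^p)^{1/p}$. The norm $\|v\|_{U^p}$ is the infimum of the total $p$-cost of a series of step functions with sum $v$. With $\langle\xi\rangle^2=1+|\xi|^2$, set
$$
\|u\|_{X^s(I)}^2=\sum_{\xi\in\mathbb Z^3}\langle\xi\rangle^{2s}\,\big\|e^{it|\xi|^2}\widehat u(t,\xi)\big\|_{U^2}^2 .
$$
This is the restriction space $X^s(I)$ of [HTT], because cutting a step function down to $I$ does not increase its cost.

A *solution* on $[0,T)$ is a function $u\in C([0,T);H^1)\cap X^1([0,T))$ that satisfies Duhamel's formula for (1). The formula makes sense in $H^{-1}$, since $H^1\subset L^6$ and $L^{6/5}\subset H^{-1}$. Let $B_\varepsilon(\phi_*)$ denote the open ball in $H^1$.

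**Theorem 1** (Herr–Tataru–Tzvetkov).

**(a)** *For every $\phi_*\in H^1$ there are $\varepsilon,T>0$ such that, for each $\phi\in B_\varepsilon(\phi_*)$, problem (1) has a unique solution on $[0,T)$. It conserves mass and energy.*

*For every $s\ge1$, the solutions $u,v$ with data $\phi,\psi\in B_\varepsilon(\phi_*)\cap H^s$ belong to $C([0,T);H^s)\cap X^s([0,T))$ and satisfy*
$$
\begin{aligned}
\|u\|_{X^s}&\le C\|\phi\|_{H^s},\\
\|u-v\|_{X^s}&\le C\|\phi-\psi\|_{H^s}+C\big(\|\phi\|_{H^s}+\|\psi\|_{H^s}\big)\|\phi-\psi\|_{H^1},
\end{aligned}\tag{2}
$$
*where $C=C(s,T,\|\phi_*\|_{H^1})$.*

**(b)** *There is $\varepsilon_0>0$ such that, for $\phi_*=0$, all of (a) holds with $\varepsilon=\varepsilon_0$ and every $T<\infty$.*

These are Theorems 1.1 and 1.2 of [HTT], for both signs, with $\varepsilon$, $T$ and $\varepsilon_0$ independent of $s$. By (2), the flow map into $C H^s\cap X^s$ is Lipschitz on the whole ball when $s=1$, and on its $H^s$-bounded subsets when $s>1$. This is how Lipschitz continuity in [HTT] must be read: the appendix shows that for $s>1$ no single constant works on all of $B_\varepsilon(0)\cap H^s$.

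### 1.2. Previous proofs

Bourgain [B1] proved subcritical well-posedness. Using the circle method and divisor bounds, he also proved that
$$
\|S(t)f\|_{L^p([0,2\pi]\times\mathbb T^3)}\lesssim N^{\frac32-\frac5p}\|f\|_2,\qquad p>4, \tag{3}
$$
when $f$ has frequencies of size at most $N$.

The proof of Theorem 1 in [HTT] starts from (3). It uses frequency decompositions into cubes and strips, interpolation and duality for the spaces $U^p$ and $V^p$, and a sum over six dyadic frequencies. The authors remark that the strips can be avoided.

The simplest earlier proof known to me is that of Killip and Vişan [KV]. They replace the trilinear estimate of [HTT] by a simpler bilinear one. In exchange they need (3) at $p=4$, which they derive from the Bourgain–Demeter decoupling theorem [BD] and a major-arc analysis.

The theory has been extended to irrational tori [S, KV], to large defocusing data [IP], and to non-algebraic nonlinearities [KK]. We do not treat these extensions.

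### 1.3. What is new

The contribution is the proof, which simplifies both the linear and the nonlinear part.

1. **An elementary linear estimate.** Proposition 2 bounds the low frequencies of $|S(t)f|^2$ for arbitrary $f\in L^2$. Its proof is Parseval's identity, Cauchy–Schwarz and a linear congruence. It replaces the circle method and decoupling, and no $N^\varepsilon$ loss arises. The same argument reproves (3) for all $p>4$.

2. **No duality or interpolation of function spaces.** We test the Duhamel integral only against free waves. Hölder's inequality then shows that it has finite $3/2$-variation. Since $3/2<2$, it lies in $U^2$.

3. **No case analysis of frequency interactions.** The density bound is uniform in the frequency of $f$, so the nonlinear estimate needs no cubes or strips. A geometric sum proves it at the $L^2$ level, and a telescoping identity gives every $s\ge1$.

Beyond basic real and Fourier analysis, we use only the embedding $H^1\subset L^6$, the algebra property of $H^3$, and the contraction principle.

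Several ideas are borrowed.

- Expanding $|u|^2$ in Fourier series goes back to Zygmund [Z]; see [AJM] for Schrödinger waves.
- Mixed norms $L^p_tL^4_x$ were used in [B2].
- Greatest common divisors of frequency differences appear, together with the Szemerédi–Trotter theorem, in [HK, LZ].
- Lemma 3 and its proof are standard [KT, HHK].
- Pairing two trilinear $L^2$ bounds follows [HTT], and the use of a weaker norm that is small on short intervals follows [IP].
- The role of variation exponents below 2 is familiar from Young integration; see [CG] for Schrödinger equations.

**Notation.** The letters $M,N$ range over $\{1,2,4,\dots\}$. Let $P_{\le N}$ be the sharp Fourier projection to $|\xi|_\infty\le N$. Put $P_{>N}=1-P_{\le N}$, $P_1=P_{\le1}$, and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. Implicit constants depend only on the exponents involved, including $s$.

## 2. The density estimate

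**Proposition 2.** *For all $f\in L^2(\mathbb T^3)$ and all $N$,*
$$
\big\|P_{\le N}\big(|S(t)f|^2\big)\big\|_{L^3([0,2\pi];L^2)}\lesssim N^{5/6}\|f\|_2^2 .
$$

*Proof.* Assume $\|f\|_2=1$. The $k$-th Fourier coefficient of $|S(t)f|^2$ is
$$
\rho_k(t)=e^{-it|k|^2}\sum_{\xi\in\mathbb Z^3}\widehat f(\xi+k)\,\overline{\widehat f(\xi)}\,e^{-2it\,\xi\cdot k}, \tag{4}
$$
and $|\rho_k(t)|\le1$. We sort the nonzero frequencies $k$ by their greatest common divisor. For an integer $g\ge1$ and a dyadic $M$, let
$$
\Lambda_{g,M}=\{g\kappa:\ \kappa\in\mathbb Z^3,\ \gcd(\kappa_1,\kappa_2,\kappa_3)=1,\ M/2<|\kappa|_\infty\le M\},
$$
and put $D_{g,M}(t)=\sum_{k\in\Lambda_{g,M}}|\rho_k(t)|^2$. We claim that, uniformly in $g$,
$$
\sup_t D_{g,M}(t)\lesssim M^3,\qquad \int_0^{2\pi}D_{g,M}(t)\,dt\lesssim M. \tag{5}
$$
The first bound holds because $\#\Lambda_{g,M}\le27M^3$. For the second, partition $\mathbb Z^3$ into the tiles
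$$
Q=c+gMj+g\{0,\dots,M-1\}^3,\qquad c\in\{0,\dots,g-1\}^3,\quad j\in\mathbb Z^3 .
$$

*The count: if $k=g\kappa\in\Lambda_{g,M}$, then $\xi\mapsto\xi\cdot k$ takes each value at most $4M$ times on a tile.*

Indeed, we must count the $n\in\{0,\dots,M-1\}^3$ for which $n\cdot\kappa$ equals a given integer $\ell$. By symmetry, assume $q:=|\kappa|_\infty=|\kappa_3|$. Then $(n_1,n_2)$ determines $n_3$ and satisfies
$$
\kappa_1n_1+\kappa_2n_2\equiv\ell\pmod q .
$$
Since $\gcd(\kappa_1,\kappa_2,q)=1$, the left side defines a surjective homomorphism $(\mathbb Z/q)^2\to\mathbb Z/q$. So the congruence has exactly $q$ solutions modulo $q$. As $M<2q$, each has at most four representatives in $\{0,\dots,M-1\}^2$. This gives at most $4q\le4M$ points.

Let $\rho_{k,Q}$ be the part of (4) with $\xi\in Q$. By Parseval in $t$, Cauchy–Schwarz and the count,
$$
\int_0^{2\pi}|\rho_{k,Q}|^2dt
=2\pi\sum_{m\in\mathbb Z}\Big|\sum_{\substack{\xi\in Q\\ \xi\cdot k=m}}\widehat f(\xi+k)\overline{\widehat f(\xi)}\Big|^2
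\le 8\pi M\sum_{\xi\in Q}|\widehat f(\xi+k)|^2|\widehat f(\xi)|^2 .
$$
Here $\xi+k$ lies in $Q^*$, the union of the 27 tiles $Q+gMe$ with $e\in\{-1,0,1\}^3$. Summing over $k$ therefore gives
$$
\sum_{k\in\Lambda_{g,M}}\int_0^{2\pi}|\rho_{k,Q}|^2dt\le8\pi M\,\|\widehat f\|_{\ell^2(Q)}^2\|\widehat f\|_{\ell^2(Q^*)}^2 .
$$
Each point of $\mathbb Z^3$ lies in 27 of the sets $Q^*$. The triangle inequality in $L^2_t\ell^2_k$ and Cauchy–Schwarz now yield
$$
\Big(\int_0^{2\pi}D_{g,M}\,dt\Big)^{1/2}\lesssim M^{1/2}\sum_Q\|\widehat f\|_{\ell^2(Q)}\|\widehat f\|_{\ell^2(Q^*)}\lesssim M^{1/2}.
$$
This proves (5).

By (5), $\int_0^{2\pi} D_{g,M}^{3/2}\,dt\lesssim M^{3/2}\cdot M$, so $\|D_{g,M}\|_{L^{3/2}_t}\lesssim M^{5/3}$. Every $k$ with $0<|k|_\infty\le N$ lies in some $\Lambda_{g,M}$ with $M\le N$ and $g<2N/M$. Hence the square of the norm to be estimated is
$$
\Big\|\sum_{|k|_\infty\le N}|\rho_k|^2\Big\|_{L^{3/2}_t}\lesssim1+\sum_{M\le N}\frac NM\,M^{5/3}\lesssim N^{5/3}.\qquad\square
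$$

**Remark** (not used below). For any $r>1$, (5) gives $\|D_{g,M}\|_{L^r_t}\lesssim M^{3-2/r}$, and the last sum becomes $O(N^{3-2/r})$. Take $p=4r$ and $f=P_{\le N}f$, and apply this with $2N$ in place of $N$. We obtain
$$
\|S(t)f\|_{L^p_tL^4_x}\lesssim N^{3/4-2/p}\|f\|_2\qquad\text{for all }p>4.
$$
Bernstein's inequality then gives (3).

## 3. Step functions

The following facts come directly from the definition of $X^s$.

- **(X1)** We have $\sup_I\|u(t)\|_{H^s}\le\|u\|_{X^s(I)}$ and $\|S(t)f\|_{X^s(I)}\le\|f\|_{H^s}$. The space $U^2$ is complete, since absolutely convergent series can be summed by merging their decompositions. Hence $X^s(I)$ is complete.
- **(X2)** Restriction to a subinterval does not increase the norm. For a finite partition of $I$ into intervals $J$, we have $\|u\|_{X^s(I)}\le\sum_J\|u\|_{X^s(J)}$.
- **(X3)** By dominated convergence in $\xi$, every $u\in X^s$ is right-continuous in $H^s$. It is continuous in $H^s$ if its Fourier coefficients are continuous.

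For a function $v$ from $I$ to a Hilbert space, put
$$
\|v\|_{V^p}=\sup_I\|v(t)\|+\sup_{t_0<\dots<t_m\text{ in }I}\Big(\sum_j\|v(t_j)-v(t_{j-1})\|^p\Big)^{1/p}.
$$

**Lemma 3.** *If $v$ is right-continuous and $1\le p<q<\infty$, then $\|v\|_{U^q}\lesssim\|v\|_{V^p}$.*

*Proof.* Assume $\|v\|_{V^p}=1$ and fix $n\ge0$. Start at $t_0=\min I$ and define
$$
t_{j+1}=\inf\{t\in I:\ t>t_j,\ \|v(t)-v(t_j)\|>2^{-n}\},
$$
stopping when this set is empty. By right continuity, $t_{j+1}>t_j$ and $\|v(t_{j+1})-v(t_j)\|\ge2^{-n}$. So the process stops after at most $2^{np}$ steps.

Let $v_n$ be the step function obtained by freezing $v$ at these times. Then $\sup_I\|v-v_n\|\le2^{-n}$. With $v_{-1}=0$, we have $v=\sum_{n\ge0}(v_n-v_{n-1})$. The $n$-th term has $O(2^{np})$ pieces, with values of size $O(2^{-n})$. Its $q$-cost is therefore $O(2^{-n(1-p/q)})$, which is summable. $\square$

Write $u^\flat(t)=S(-t)u(t)$, regarded as an $L^2$-valued function. Then
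$$
\tfrac13\|u^\flat\|_{V^2}\le\|u\|_{X^0}\le\|u^\flat\|_{U^2}.
$$
For the left inequality, a scalar step function of 2-cost one has supremum at most 1 and 2-variation at most 2. Apply this to the decomposition of each Fourier coefficient, and sum the squares over $\xi$. For the right inequality it suffices to consider $u^\flat=\sum_j\mathbf 1_{J_j}c_j$, and then $\|u\|_{X^0}^2\le\sum_\xi\sum_j|\widehat c_j(\xi)|^2=\sum_j\|c_j\|_2^2$.

Combining these inequalities with Lemma 3 gives, for right-continuous $u:I\to L^2$,
$$
\|u^\flat\|_{U^6}\lesssim\|u\|_{X^0}\lesssim\|u^\flat\|_{V^{3/2}}. \tag{6}
$$

## 4. The nonlinear estimate

Throughout this section $I=[a,b)$ has length at most $2\pi$. No constant depends on $I$. For $J\subset I$ define
$$
\|v\|_{Z(J)}^2=\sum_NN^{7/6}\|P_Nv\|_{L^6(J;L^4)}^2 .
$$
The projections $P_{\le N}$ do not increase this norm. If $\|v\|_{Z(I)}<\infty$, dominated convergence shows that $\|v\|_{Z(J)}$ depends continuously on the endpoints of $J$ and tends to zero with $|J|$. For disjoint intervals $J\subset I$, the triangle inequality in $\ell^3$ gives
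$$
\sum_J\|v\|_{Z(J)}^6\le\|v\|_{Z(I)}^6. \tag{7}
$$

**Lemma 4.** *For $u\in X^0(I)$, $v,w\in X^1(I)$ and $J\subset I$,*
$$
\|v\|_{Z(I)}\lesssim\|v\|_{X^1(I)}, \tag{8}
$$
$$
\|uvw\|_{L^2(J\times\mathbb T^3)}\lesssim\|u\|_{X^0(I)}\|v\|_{Z(J)}\|w\|_{Z(J)}. \tag{9}
$$

*Proof.* If $h=P_{\le N}h$, then $|h|^2$ has frequencies in $[-2N,2N]^3$. Cauchy–Schwarz, applied once in frequency and once in space, gives
$$
\|h\|_\infty^2\lesssim N^{3/2}\|h\|_4^2,\qquad
\|fh\|_2^2\le\big\|P_{\le2N}(|f|^2)\big\|_2\,\|h\|_4^2. \tag{10}
$$
By the first bound,
$$
[f]_N=\sup\{\|fh\|_2:\ h=P_{\le N}h,\ \|h\|_4\le1\}
$$
is a continuous seminorm on $L^2$. By the second bound, Proposition 2 and periodicity in time,
$$
\int_I[S(t)f]_N^6\,dt\lesssim N^{5/2}\|f\|_2^6.
$$
If $u^\flat=\sum_j\mathbf 1_{J_j}c_j$ is a step function, it follows that $\int_I[u(t)]_N^6\,dt\lesssim N^{5/2}\sum_j\|c_j\|_2^6$. For general $u$, the triangle inequality and (6) then give
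$$
\big\|[u(t)]_N\big\|_{L^6(I)}\lesssim N^{5/12}\|u^\flat\|_{U^6}\lesssim N^{5/12}\|u\|_{X^0(I)}. \tag{11}
$$

If $f=P_{\le N}f\ne0$, the choice $h=f/\|f\|_4$ shows that $\|f\|_4\le[f]_N$. Thus (11) gives
$$
\|P_Nv\|_{L^6(I;L^4)}\lesssim N^{5/12}\|P_Nv\|_{X^0(I)}.
$$
Squaring, multiplying by $N^{7/6}$ and summing over $N$ proves (8).

For (9), put $\alpha_N=N^{7/12}\|P_Nv\|_{L^6(J;L^4)}$ and $\beta_M=M^{7/12}\|P_Mw\|_{L^6(J;L^4)}$. At each time, the first bound in (10) gives
$$
\|u\,P_Nv\,P_Mw\|_2\lesssim[u]_N\,\|P_Nv\|_4\;M^{3/4}\|P_Mw\|_4 .
$$
By Hölder's inequality in time and (11),
$$
\|u\,P_Nv\,P_Mw\|_{L^2(J\times\mathbb T^3)}\lesssim(M/N)^{1/6}\alpha_N\beta_M\|u\|_{X^0(I)} .
$$
Sum over $M\le N$, using Cauchy–Schwarz for each fixed ratio $M/N$. The result is $O(\|\alpha\|_{\ell^2}\|\beta\|_{\ell^2}\|u\|_{X^0(I)})$. For $M>N$, exchange $v$ and $w$. $\square$

For $u_1,\dots,u_5\in X^1(I)$ define
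$$
\mathcal D(u_1,\dots,u_5)(t)=\int_a^tS(t-\tau)\big(u_1\overline{u_2}u_3\overline{u_4}u_5\big)(\tau)\,d\tau .
$$
The integrand is bounded in $H^{-1}$, so the Fourier coefficients of $\mathcal D$ are continuous in time.

To prove persistence of regularity we also use truncated weights. For $1\le K\le\infty$, let $\|\cdot\|_{X^s_K}$ be the $X^s$ norm with $\langle\xi\rangle$ replaced by $\min(\langle\xi\rangle,K)$. Thus $X^s_\infty=X^s$.

**Proposition 5.** *For $s\ge1$, uniformly in $K$, and with all norms taken on $I$,*
$$
\|\mathcal D(u_1,\dots,u_5)\|_{X^s_K}\lesssim\sum_{j=1}^5\|u_j\|_{X^s_K}\prod_{i\ne j}\|u_i\|_Z .
$$

*Proof.* Write $\mathcal D=\mathcal D(u_1,\dots,u_5)$. We first show that, for each $j$,
$$
\|\mathcal D\|_{X^0}\lesssim\|u_j\|_{X^0}\prod_{i\ne j}\|u_i\|_Z. \tag{12}
$$
Conjugations play no role in the argument, so take $j=1$. Let $t<t'$ lie in $I$, put $J=[t,t')$, and let $f$ be a trigonometric polynomial with $\|f\|_2=1$. Then
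$$
|\langle\mathcal D^\flat(t')-\mathcal D^\flat(t),f\rangle|
\le\|u_1u_2u_3\|_{L^2(J\times\mathbb T^3)}\,\|(S(\cdot)f)\,u_4u_5\|_{L^2(J\times\mathbb T^3)} .
$$
Apply (9) to both factors and take the supremum over $f$:
$$
\|\mathcal D^\flat(t')-\mathcal D^\flat(t)\|_2\lesssim\|u_1\|_{X^0(I)}\prod_{i=2}^5\|u_i\|_{Z(J)} .
$$
Since $\mathcal D^\flat(a)=0$, this shows that $\mathcal D^\flat$ is bounded and continuous in $L^2$. For disjoint intervals $J$, Hölder's inequality and (7) give
$$
\sum_J\prod_{i=2}^5\|u_i\|_{Z(J)}^{3/2}\le\prod_{i=2}^5\Big(\sum_J\|u_i\|_{Z(J)}^6\Big)^{1/4}\le\prod_{i=2}^5\|u_i\|_{Z(I)}^{3/2}.
$$
Hence $\|\mathcal D^\flat\|_{V^{3/2}}\lesssim\|u_1\|_{X^0}\prod_{i\ge2}\|u_i\|_Z$, and (12) follows from (6).

We now add derivatives. A product of five functions with frequencies in $[-N,N]^3$ is annihilated by $P_{>8N}$. Telescoping therefore gives
$$
P_{>8N}\mathcal D=\sum_{j=1}^5P_{>8N}\,\mathcal D(P_{\le N}u_1,\dots,P_{\le N}u_{j-1},P_{>N}u_j,u_{j+1},\dots,u_5).
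$$
By (12),
$$
\|P_{>8N}\mathcal D\|_{X^0}\lesssim\sum_{j=1}^5\|P_{>N}u_j\|_{X^0}\prod_{i\ne j}\|u_i\|_Z. \tag{13}
$$
For $c=1$ and for $c=8$, summing a geometric series at each frequency $\xi$ shows that
$$
\|w\|_{X^s_K}^2\approx\|w\|_{X^0}^2+\sum_{N\le K}N^{2s}\|P_{>cN}w\|_{X^0}^2 .
$$
To finish, square (13), multiply by $N^{2s}$, sum over $N\le K$, and add the square of (12). $\square$

Put $\Phi(u)=-i\mu\,\mathcal D(u,u,u,u,u)$. Duhamel's formula on $I$ then reads $u=S(t-a)u(a)+\Phi(u)$. With $z=\|u\|_Z+\|v\|_Z$, Proposition 5 gives
$$
\|\Phi(u)\|_{X^s_K}\lesssim\|u\|_Z^4\,\|u\|_{X^s_K}, \tag{14}
$$
$$
\|\Phi(u)-\Phi(v)\|_{X^s}\lesssim z^4\|u-v\|_{X^s}+z^3\big(\|u\|_{X^s}+\|v\|_{X^s}\big)\|u-v\|_{X^1}. \tag{15}
$$
For (15), expand the difference into five terms, each with one argument equal to $u-v$. Use (8) whenever that argument is measured in $Z$.

## 5. Proof of Theorem 1

**Step 1. Existence.** Let $R=\|\phi_*\|_{H^1}+1$, and let $\delta\in(0,1)$ be small in terms of $R$. Choose $0<T\le2\pi$ with $\|S(t)\phi_*\|_{Z([0,T))}\le\delta/2$. By (8) and (X1), there is $\varepsilon\in(0,1]$ such that $\|S(t)\phi\|_{Z([0,T))}\le\delta$ for all $\phi\in B_\varepsilon(\phi_*)$.

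The set
$$
\mathcal B=\{u\in X^1([0,T)):\ \|u\|_{X^1}\le2R,\ \|u\|_Z\le2\delta\}
$$
is closed in $X^1$ by (8). For $u,v\in\mathcal B$, estimates (8), (14) and (15) give, with an absolute constant $C_0$,
$$
\|\Phi(u)\|_{X^1}+\|\Phi(u)\|_Z\le C_0R\delta^4,\qquad
\|\Phi(u)-\Phi(v)\|_{X^1}\le C_0R\delta^3\|u-v\|_{X^1}.
$$
If $C_0R\delta^3\le\frac12$, the map $u\mapsto S(t)\phi+\Phi(u)$ is therefore a contraction of $\mathcal B$. Its fixed point is continuous in $H^1$ by (X3), so it is a solution.

When $\phi_*=0$ we may take $T=2\pi$. Call the corresponding radius $\varepsilon_1$.

**Step 2. Uniqueness, regularity and Lipschitz dependence.** Let $u,v$ be any two solutions on any interval $[0,T)$, with $X^1$ norms at most $A$ and data $\phi,\psi\in H^s$. We prove (2) with $C=C(s,T,A)$. The case $s=1$, $\phi=\psi$ is uniqueness.

Let $\eta>0$ be small in terms of $s$ and $A$. Cut $[0,T)$ into $\lceil T/2\pi\rceil$ intervals of length at most $2\pi$. Subdivide each from left to right, starting a new interval $J$ whenever $\|u\|_{Z(J)}+\|v\|_{Z(J)}$ reaches $\eta$. By (7) and (8), the total number of intervals is $O\big((1+T)(1+A^6\eta^{-6})\big)$.

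Let $J=[a,b)$ be one of these intervals, and suppose $u(a),v(a)\in H^s$. By (14),
$$
\|u\|_{X^s_K(J)}\le\|u(a)\|_{H^s}+\tfrac12\|u\|_{X^s_K(J)} .
$$
For $K<\infty$ the last norm is finite and can be absorbed. Letting $K\to\infty$ gives $\|u\|_{X^s(J)}\le2\|u(a)\|_{H^s}$, and likewise for $v$.

Put $w=u-v$. Apply (15), first with exponent 1 and then with exponent $s$, and absorb in the same way:
$$
\|w\|_{X^1(J)}\le2\|w(a)\|_{H^1},
$$
$$
\|w\|_{X^s(J)}\le2\|w(a)\|_{H^s}+\big(\|u(a)\|_{H^s}+\|v(a)\|_{H^s}\big)\|w(a)\|_{H^1}.
$$
If $b<T$, continuity in $H^1$ and Fatou's lemma bound the $H^1$ and $H^s$ norms of $u(b),v(b),w(b)$ by the corresponding $X^1(J)$ and $X^s(J)$ norms. Induction over the intervals and (X2) now give (2). Continuity in $H^s$ follows from (X3).

**Step 3. Conservation laws.** Suppose $\phi\in B_\varepsilon(\phi_*)\cap H^3$. Then $u\in CH^3$ by Step 2. Since $H^3$ is an algebra, the equation gives $u\in C^1H^1$. We may therefore differentiate:
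$$
\frac d{dt}\mathcal M(u)=\operatorname{Re}\langle i\Delta u-i\mu|u|^4u,u\rangle=0,
$$
$$
\frac d{dt}\mathcal E(u)=\operatorname{Re}\langle-\Delta u+\mu|u|^4u,\partial_tu\rangle=\operatorname{Re}\langle i\partial_tu,\partial_tu\rangle=0 .
$$
For general $\phi\in B_\varepsilon(\phi_*)$, the data $P_{\le N}\phi$ lie in the same ball when $N$ is large. By (2), their solutions converge to $u$ uniformly in $H^1$. Both functionals are continuous on $H^1$, so $u$ conserves them. This proves (a).

**Step 4. Small data.** We have
$$
2(\mathcal E+\mathcal M)(f)=\|f\|_{H^1}^2+\tfrac\mu3\|f\|_6^6.
$$
By the Sobolev embedding, there is $r\in(0,\varepsilon_1]$ such that
$$
\tfrac12\|f\|_{H^1}^2\le2(\mathcal E+\mathcal M)(f)\le2\|f\|_{H^1}^2\qquad\text{whenever }\|f\|_{H^1}\le r.
$$
Let $\varepsilon_0=r/2$ and $\|\phi\|_{H^1}<\varepsilon_0$. A solution with data $\phi$ that conserves $\mathcal E+\mathcal M$ can never reach $\|u(t)\|_{H^1}=r$. At such a time we would have $r^2/2\le2\|\phi\|_{H^1}^2<r^2/2$.

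The solution thus stays in $B_{\varepsilon_1}(0)$, and Steps 1 and 3 can be applied successively at times $0,1,2,\dots$. This produces a global solution that conserves mass and energy. By (X2), $\|u\|_{X^1([0,T))}\le2(T+1)$ for every $T$. Step 2 gives the remaining assertions of (b). $\square$

## Appendix. The Lipschitz constant for $s>1$

This appendix is not part of the proof. It shows that for $s>1$ the Lipschitz constant cannot be uniform on $B_\varepsilon(0)\cap H^s$, for any $\varepsilon,T>0$.

Fix $1<\sigma<s$ and $0<\alpha<\min(\varepsilon,\varepsilon_0)$. For a large integer $n$, put $\beta=n^{-\sigma}$ and
$$
\psi=\beta e^{inx_1},\qquad\phi=\alpha+\psi.
$$
Both data are smooth and lie in $B_\varepsilon(0)\cap B_{\varepsilon_0}(0)$, and $\|\phi-\psi\|_{H^s}=\alpha$. The solution with data $\psi$ is $v=e^{-i(n^2+\mu\beta^4)t}\psi$.

Write the solution with data $\phi$ as $u=e^{-i\lambda t}(\alpha+w)$, where $\lambda=\mu\alpha^4$. Then
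$$
i\partial_tw+\Delta w=2\lambda(w+\overline w)+(\text{terms of degree 2 to 5 in }w,\overline w).
$$
The norm $\sum_\xi|\widehat w(\xi)|$ is an algebra norm preserved by $S(t)$. Gronwall's inequality and a continuity argument show that it is $O(\beta)$ on $[0,T)$ as $n\to\infty$.

Put $\omega=n^2+2\lambda$ and $c_\pm(t)=e^{i\omega t}\widehat w(t,(\pm n,0,0))$. Then
$$
ic_\pm'=2\lambda e^{2i\omega t}\,\overline{c_\mp}+O(\beta^2).
$$
Since $c_\pm$ and $c_\pm'$ are $O(\beta)$, one integration by parts gives $c_+(t)=\beta+O(\beta n^{-2}+\beta^2)$. Comparing the coefficients of $e^{inx_1}$ in $u$ and $v$, we find that for fixed small $t>0$,
$$
\|u(t)-v(t)\|_{H^s}\ge n^{s-\sigma}\big(|e^{-3i\lambda t}-1|-o(1)\big)\longrightarrow\infty .
$$
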